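\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Sub-Polynomial Online Geometric Discrepancy\\ with Applications to Envy Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ independent uniform points of the unit interval, or of the unit square, are shown one at a time, and that each must be colored $+1$ or $-1$ before the next is shown. How well can all intervals, or all axis-parallel stripes, be kept balanced? Jiang, Kulkarni, and Singla proved that discrepancy $O(n^{c/\log\log n})$ is achievable with high probability, and deduced the same bound for online envy minimization.

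We give a short and elementary proof of these theorems, with the better bound $2^{O(\sqrt{\log n})}$. The algorithm keeps a table of random signs whose columns are the nodes of a tree. When a point arrives, it finds the first row in which the nodes containing the point agree, uses their sign as the color, and flips them. Doing this twice restores the table, so the table stays uniformly random, and a union bound finishes the analysis. Replacing signs by counters improves the bound to $O(\log^3 n)$.
\end{abstract}

\section{Introduction}

Given a coloring $\chi$ of finitely many elements by $\{+1,-1\}$, the \emph{imbalance} of a set is the sum of the colors of its elements. The \emph{discrepancy} of $\chi$ on a family of sets is the largest absolute imbalance of a member. For points on a line and the family of all intervals, alternating the colors from left to right gives discrepancy $1$.

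In the \emph{online} setting each element must be colored when it arrives, and the discrepancy is maximized over all times as well. Alternation is no longer available, since later points fall between earlier ones, and independent random colors give discrepancy about $\sqrt n$. Jiang, Kulkarni, and Singla~\cite{JKS19} showed that for random arrivals the discrepancy can be made sub-polynomial in $n$. Their proof establishes a negative drift for a potential function through a delicate induction on a tree. Later work, discussed in Section~\ref{sec:related}, obtains polylogarithmic bounds from wavelets or from carefully designed random walks. This leaves a question about the proof itself:
\begin{quote}
\emph{Is there an argument for the online bound that is nearly as simple as alternating the colors?}
\end{quote}
We give one, which is itself a form of alternation.

\subsection{Our Results}

We consider the two geometric problems of~\cite{JKS19}. As there, the algorithm knows $n$. Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. By ``w.h.p.'' we mean with probability at least $1-n^{-A}$, where $A\ge 1$ is any constant chosen in advance. Implied constants may depend on $A$.

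\medskip\noindent\textbf{Online Interval Discrepancy:} \emph{Color $n$ independent uniform points of $[0,1]$ online, keeping the imbalance of every interval $[a,b]$ small at all times.}

\begin{theorem}\label{thm:interval}
An efficient online algorithm achieves discrepancy $2^{O(\sqrt{\log n})}$ w.h.p.\ for Online Interval Discrepancy.
\end{theorem}

\noindent\textbf{Online Stripe Discrepancy:} \emph{Color $n$ independent uniform points of $[0,1]^2$ online, keeping the imbalance of every stripe $[a,b]\times[0,1]$ and $[0,1]\times[a,b]$ small at all times.}

\begin{theorem}\label{thm:stripe}
An efficient online algorithm achieves discrepancy $2^{O(\sqrt{\log n})}$ w.h.p.\ for Online Stripe Discrepancy.
\end{theorem}

Since $\sqrt{\log n}=o(\log n/\log\log n)$, these bounds are $O(n^{c/\log\log n})$ for every fixed $c>0$. They therefore imply Theorems~1 and~2 of~\cite{JKS19}. The algorithms take $n^{o(1)}$ time per arrival. We describe them as randomized, but they can be made deterministic (Remark~\ref{rem:det}).

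\subsection{Applications to Envy Minimization}

Suppose that item $t$ is worth $v^i_t\in[0,1]$ to player $i\in\{1,2\}$, and write $v^i(S)=\sum_{t\in S}v^i_t$. If the first player receives the items in $S$ and the second receives the rest, $\overline S$, then the \emph{envy} is
\[
\max\big\{v^1(\overline S)-v^1(S),\; v^2(S)-v^2(\overline S)\big\}.
\]
Benade et al.~\cite{BKPP18} introduced the problem of keeping envy small online. The following stochastic version is from~\cite{JKS19}.

\medskip\noindent\textbf{Online Envy Minimization:} \emph{Distributions $D_1,D_2$ on $[0,1]$ are given, and all the values $v^i_t\sim D_i$ are independent. Allocate each of the $n$ items as soon as its two values are revealed, keeping the envy small.}

\begin{theorem}\label{thm:envy}
An efficient online algorithm achieves envy $2^{O(\sqrt{\log n})}$ w.h.p.\ for Online Envy Minimization.
\end{theorem}

This implies Theorem~3 of~\cite{JKS19}. We do not revisit the lower bounds of that paper.

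\subsection{Our Approach via an Involution}

Following~\cite{JKS19}, we subdivide $[0,1]$ into an $m$-ary tree of height $h$, so that it suffices to balance the nodes of the tree. The whole difficulty lies in this balancing problem.

A single node is easy to balance: it stores the color it wants next, and flips this sign each time it gets its wish. But an arrival belongs to $h$ nodes, whose wishes may conflict. So we give each node $R$ random signs, forming a table with $R$ rows, and serve each arrival from the first row in which its nodes agree. In each row every node sees alternating colors, so its total imbalance is at most $R$.

It remains to see that a suitable row exists. In a fresh table each row works with probability $2^{1-h}$, so about $2^h\log n$ rows suffice. One might fear that earlier arrivals spoil the table. They do not, because \emph{each update is its own inverse}. It therefore permutes the possible tables, and a uniformly random table stays uniformly random. Taking both $h$ and $\log m$ of order $\sqrt{\log n}$ gives Theorem~\ref{thm:interval}. For stripes an arrival belongs to $2h$ nodes, and nothing else changes.

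\subsection{Further Related Work}\label{sec:related}

\noindent\textbf{Sharper bounds.}
Better bounds than ours are known; the contribution of this paper is the proof. Bansal, Jiang, Singla, and Sinha~\cite{BJSS20} obtained $O(\log^3 n)$ for intervals and stripes by combining a potential function, the Haar basis, and an anti-concentration inequality. Dwivedi et al.~\cite{DFGR19} had used the Haar basis and a drift argument for a related thinning problem. The self-balancing walk of Alweiss, Liu, and Sawhney~\cite{ALS21} gives $O(\log^2 n)$. It is analyzed by showing inductively that the signed sum is sub-Gaussian, which is also needed to keep its transition probabilities well defined; see also~\cite{DM21} and~\cite[Section~10.1]{BN26}. For online balancing of general unit vectors, the optimal bound is due to Kulkarni, Reis, and Rothvoss~\cite{KRR24}, and Aden-Ali~\cite{Ade26} attains it in linear time.

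\medskip\noindent\textbf{The closest arguments.}
Two ideas that we use appear in the work of Liu, Sah, and Sawhney~\cite{LSS22}. One is to start from a random state whose distribution is preserved by every step, so that the signed sum is the difference of two states. The other is to pass the elements left uncolored to further copies of the process. Their invariant distribution is Gaussian. Smirnov and Vershynin~\cite{SV25,SV26a} confine a random walk to a cube or another convex body by discarding some of its steps. They apply this to dyadic intervals, and in~\cite{SV26b} they iterate it to get full colorings. Running their walk in several copies is the nearest route to our theorems that we know of. Aden-Ali~\cite{Ade26} and Altschuler and Tikhomirov~\cite{AT26} instead obtain full colorings by coupling three stationary walks.

These arguments construct a Markov chain, verify its stationary distribution, estimate how often it stalls, and then use an iteration or a coupling to handle the stalls. What is new here, to our knowledge, is the rule of flipping the first row that agrees, together with the observation that this rule is one involution on all the copies at once. There are no transition probabilities to design, and no potential function or concentration inequality is needed. The only estimate in the balancing argument is the probability that a few fair coins agree.

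\subsection{Roadmap}

Section~\ref{sec:tree} solves the balancing problem. Section~\ref{sec:geom} deduces Theorems~\ref{thm:interval} and~\ref{thm:stripe}, and Section~\ref{sec:envy} deduces Theorem~\ref{thm:envy}. Appendix~\ref{sec:counters}, which is not needed for these theorems, improves all three bounds to $O(\log^3 n)$.

\section{Online Tree Balancing}\label{sec:tree}

Let $U$ be a finite set of \emph{nodes}. Arrival $t$ is a nonempty set $P_t\subseteq U$, and it must immediately receive a color $\chi(t)\in\{+1,-1\}$. The imbalance of node $u$ at time $t$ is
\[
d_u(t)=\sum_{s\le t\,:\,u\in P_s}\chi(s).
\]
In the Online Tree Balancing problem of~\cite{JKS19}, the sets $P_t$ are random root-leaf paths in a tree. We need only a bound on their size.

\begin{theorem}\label{thm:balance}
Let $k,R\ge1$ be integers. For every fixed sequence $P_1,\dots,P_n$ with all $|P_t|\le k$, the algorithm below satisfies $\max_{u,t}|d_u(t)|\le R$ with probability at least $1-n\exp(-2^{1-k}R)$.
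\end{theorem}

For root-leaf paths in a tree of height $h$ this gives discrepancy $O(2^h\log n)$ w.h.p. In particular it gives $O(\log^2 n)$ when $h\le\log\log n$, which recovers~\cite[Theorem~4]{JKS19}.

\subsection{Our Algorithm}

The algorithm keeps a table $W\in\{+1,-1\}^{[R]\times U}$, initially uniformly random. Call row $r$ \emph{unanimous} on $P\subseteq U$ if the entries $W(r,u)$, $u\in P$, are all equal.
\begin{quote}
When $P$ arrives, find the first row that is unanimous on $P$. Color the arrival with the common sign of these $|P|$ entries, and then flip these entries.
\end{quote}
If no row is unanimous on $P$, we call the arrival a \emph{miss}, color it $+1$, and leave the table unchanged. In either case let $T_P(W)$ denote the resulting table.

\subsection{Proof of Theorem~\ref{thm:balance} using an Involution Lemma}

\begin{lemma}[Involution Lemma]\label{lem:inv}
For every nonempty $P\subseteq U$ and every table $W$, we have $T_P(T_P(W))=W$.
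\end{lemma}

\begin{proof}
If no row is unanimous on $P$, then $T_P(W)=W$. Otherwise, the flipped row is still unanimous on $P$ and the rows before it are unchanged. So the second application selects the same row and flips it back.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
Let $W_t$ be the table after $t$ arrivals. By Lemma~\ref{lem:inv}, the map $T_{P_t}\circ\dots\circ T_{P_1}$ is a fixed permutation of the set of tables. Since $W_0$ is uniformly random, so is each $W_t$. Thus the rows of $W_{t-1}$ are unanimous on $P_t$ independently, each with probability $2^{1-|P_t|}\ge2^{1-k}$. By a union bound, the probability of any miss is at most $n(1-2^{1-k})^R\le n\exp(-2^{1-k}R)$.

Suppose there is no miss. Then arrival $t$ changes one entry of column $u$ from $\chi(t)$ to $-\chi(t)$ if $u\in P_t$, and leaves the column alone otherwise. Hence, for all $u$ and $t$,
\[
2\,d_u(t)=\sum_{r=1}^R\big(W_0(r,u)-W_t(r,u)\big)\in[-2R,2R].\qedhere
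\]
\end{proof}

\section{Online Interval and Stripe Discrepancy}\label{sec:geom}

\subsection{From Online Tree Balancing to Intervals}

We use the standard $m$-ary decomposition, as in~\cite{JKS19}. Fix integers $m\ge2$ and $h\ge1$. For $j\in[h]$, the \emph{cells} of level $j$ are the intervals $[qm^{-j},(q+1)m^{-j})$ for integers $0\le q<m^j$. The cells of level $h$ are the \emph{leaves}. Each point of $[0,1)$ lies in exactly $h$ cells.

\begin{lemma}\label{lem:cells}
Suppose that some colored points of $[0,1)$ lie in distinct leaves, and that every cell has absolute imbalance at most $B$. Then every interval has absolute imbalance at most $2mhB$.
\end{lemma}

\begin{proof}
Since no leaf holds two points, any interval contains the same points as some union of consecutive leaves. This union is the difference of two prefixes of the form $[0,qm^{-h})$. Writing $q$ in base $m$ splits such a prefix into at most $m$ cells of each level.
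\end{proof}

\subsection{Proof of Theorems~\ref{thm:interval} and~\ref{thm:stripe}}

\begin{proof}
Let $\ell\in\{1,2\}$ be the dimension and let $x_1,\dots,x_n$ be the points, which lie in $[0,1)^\ell$ almost surely. Set
\[
h=\Big\lceil\sqrt{(A+2)\log n}\,\Big\rceil,\qquad m=2^h,\qquad R=h^24^h.
\]
The nodes are the pairs $(i,C)$, where $i\in[\ell]$ and $C$ is a cell. Let $P_t$ consist of the nodes $(i,C)$ such that the $i$th coordinate of $x_t$ lies in $C$. Then $|P_t|\le2h$. We color the points by running the algorithm of Section~\ref{sec:tree} on $P_1,\dots,P_n$.

The points are independent of the initial table, so we may condition on them and apply Theorem~\ref{thm:balance} with $k=2h$. It shows that $\max_{u,t}|d_u(t)|\le R$, except with probability $ne^{-2h^2}\le n2^{-h^2}$. Also, there are $m^h=2^{h^2}$ leaves, so the probability that two points share a leaf in some coordinate is at most $\ell\binom n2 2^{-h^2}\le n(n-1)2^{-h^2}$. These two failure probabilities add up to at most $n^22^{-h^2}\le n^{-A}$.

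When neither failure occurs, Lemma~\ref{lem:cells} applies to each coordinate at each time. The discrepancy is therefore at most
\[
2mhR=2h^38^h=2^{O(\sqrt{\log n})}.
\]
For efficiency, generate each column of the table only when it is first needed. An arrival involves at most $2h$ columns of $R$ signs each, so it takes $n^{o(1)}$ time.
\end{proof}

\begin{remark}[A deterministic algorithm]\label{rem:det}
The algorithm of~\cite{JKS19} tosses no coins, and ours need not either. The sets $P_1,\dots,P_n$ depend only on the first $h^2$ binary digits of the coordinates. Conditioned on these digits, all the later digits are independent fair bits. So each new column can be filled with unused later digits of the point that first needs it, and the analysis is unchanged.
\end{remark}

\section{Online Envy Minimization via Online Stripe Discrepancy}\label{sec:envy}

The reduction to stripes is that of~\cite{JKS19}. We verify it by integrating over thresholds.

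\begin{proof}[Proof of Theorem~\ref{thm:envy}]
Let $F_i$ be the distribution function of $D_i$, and let $F_i(v-)$ be its left limit at $v$. When item $t$ arrives, choose $x^i_t$ uniformly from $[F_i(v^i_t-),F_i(v^i_t)]$, independently for $i=1,2$. This interval is a single point unless $v^i_t$ is an atom. Each $x^i_t$ is uniform on $[0,1]$: if one generates $v\sim D_i$ as the $x$-quantile of $D_i$ for a uniform $x$, then given $v$ the number $x$ is uniform on $[F_i(v-),F_i(v)]$.

Thus the points $(x^1_t,x^2_t)$ are independent and uniform in the square. Color them using Theorem~\ref{thm:stripe}, let $\Delta$ be the resulting discrepancy, and give the first player the set $S$ of items colored $+1$.

Fix a player $i$. Almost surely the numbers $x^i_t$ are distinct, and then $v^i_s<v^i_t$ implies $x^i_s<x^i_t$. So for every threshold $z$, the items with $v^i_t>z$ are exactly those whose points lie in some stripe. Therefore
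\[
\big|v^i(S)-v^i(\overline S)\big|=\Big|\sum_t\chi(t)\,v^i_t\Big|=\Big|\int_0^1\sum_{t\,:\,v^i_t>z}\chi(t)\,dz\Big|\le\Delta.
\]
The envy is thus at most $\Delta$, which is $2^{O(\sqrt{\log n})}$ w.h.p.
\end{proof}

\appendix

\section{Polylogarithmic Discrepancy using Counters}\label{sec:counters}

Theorem~\ref{thm:balance} needs about $2^k\log n$ rows because unanimity is rare. With counters in place of signs, the same proof needs only $O(\log n)$ rows. The resulting rule can be viewed as a version of the cube walk of~\cite{SV25} in which a parity replaces the random step.

\begin{theorem}\label{thm:counters}
Let $k,R\ge1$ be integers. There is a randomized online algorithm that, for every fixed sequence $P_1,\dots,P_n$ with all $|P_t|\le k$, satisfies $\max_{u,t}|d_u(t)|\le2kR$ with probability at least $1-n2^{-R}$.
\end{theorem}

\begin{proof}
Start from a uniformly random table in $\{0,\dots,2k-1\}^{[R]\times U}$. For an arrival $P$ and a row $w$, put
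\[
\sigma(w)=(-1)^{\min_{u\in P}w(u)}\qquad\text{and}\qquad w'=w+\sigma(w)\mathbf 1_P.
\]
Call $w$ \emph{available} if all entries of $w'$ lie in $\{0,\dots,2k-1\}$. The algorithm takes the first available row $w$, outputs the color $\sigma(w)$, and replaces $w$ by $w'$. If no row is available, the arrival is a miss and is treated as before.

The replacement changes the minimum over $P$ by one, so $\sigma(w')=-\sigma(w)$ and $(w')'=w$. In particular the row remains available. As in Lemma~\ref{lem:inv}, the update is an involution, and so the table is uniformly random at each time.

No entry of $w'$ can be negative, since we subtract only when the minimum is odd. Hence an unavailable row has an entry equal to $2k-1$ on $P$, which happens with probability at most $|P|/(2k)\le1/2$. The rows are independent, so the probability of any miss is at most $n2^{-R}$. If there is no miss, then $d_u(t)$ is the net change in the sum of column $u$, and this sum always lies in $[0,2kR]$.
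\end{proof}

Now repeat the proof in Section~\ref{sec:geom} using Theorem~\ref{thm:counters}, with $m=2$, $h=R=\lceil(A+2)\log n\rceil$, and $k=2h$. The failure probability is at most $n2^{-h}+n(n-1)2^{-h}\le n^{-A}$, and the discrepancy is at most $2mh\cdot2kR=16h^3$. So Theorems~\ref{thm:interval}--\ref{thm:envy} hold with the bound $O(\log^3n)$, which matches the bound of~\cite{BJSS20} for intervals and stripes.

\end{document}
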